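\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{Question}{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{\bf\Large The disc potential of a real Lagrangian torus\\ is determined up to finite ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
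\maketitle

\begin{abstract}
Kim showed that an even number of Maslov index 2 discs pass through a generic point of a real Lagrangian. We determine this number modulo 4. For a real torus we show that the squares of the disc counts add up to twice a Gromov--Witten invariant, and that the real tori in a closed monotone symplectic manifold have only finitely many disc potentials up to rational linear changes of the exponents. A monotone toric manifold contains a real torus only if its moment polytope is centrally symmetric, which answers a question of Brendel, and the potential is then unique. Uniqueness fails in general: we find two real tori with different potentials in one Fano threefold.
\end{abstract}

\section{Introduction and main result}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. It is \emph{monotone} if $[\omega]$ is a positive multiple of $c_1(M)$, and \emph{spherically monotone} if this holds on $\pi_2(M)$. We call a Lagrangian $L$ \emph{real} if it is a connected component of the fixed point set of an antisymplectic involution $R$. Doubling a relative cycle by means of $R$ shows that $L$ inherits either kind of monotonicity from $M$. We write $N_L$ for its minimal Maslov number, with $N_L=\infty$ if the Maslov class vanishes.

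Monotone Lagrangian tori are abundant. There are infinitely many in $\C P^n$ and in $(S^2)^n$ for $n\ge2$, see \cite{Vianna,DTVW}. They are told apart by the \emph{disc potential}
$$
W_L=\sum_{a\in H_1(L;\Z)} n_a z^a,
$$
where $n_a$ is the signed count of Maslov index 2 $J$-holomorphic discs through a generic point of $L$ with boundary class $a$.

Real tori appear to be scarce. Kim \cite{Kim} proved that the total count $n(L)$ of Maslov index 2 discs is even for every real Lagrangian with $N_L\ge2$, and concluded that the Chekanov torus in $S^2\times S^2$ is not real. He later showed that every real torus in $S^2\times S^2$ is Hamiltonian isotopic to the Clifford torus \cite{Kim2}. For the topology of real Lagrangians in toric del Pezzo surfaces see \cite{BKM,BKM2}. In higher dimensions, Brendel \cite{Brendel} proved that the displacement energy germ of a real Lagrangian is even, and used this to exclude toric fibres and Chekanov tori in many toric manifolds. These obstructions are applied to one torus at a time, once its invariants have been computed. We ask for a statement about all real Lagrangians at once.

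\begin{Question}
To what extent does the ambient manifold determine the disc counts of a real Lagrangian?
\end{Question}

Let $\GW(M)\in\Z$ be the Gromov--Witten count of spheres of Chern number~2 through a point. Two potentials are \emph{equivalent} if an isomorphism $H_1(L;\Z)\to H_1(L';\Z)$ matches their coefficients, and \emph{rationally equivalent} if an isomorphism $H_1(L;\Q)\to H_1(L';\Q)$ does. We call a monotone torus \emph{positive} if its potential has non-negative coefficients and its Newton polytope contains the origin in its interior. Monotone toric manifolds \cite{ChoOh} and del Pezzo surfaces \cite[Table~1]{PT} contain positive tori.

\begin{maintheorem}
Let $M$ be a closed spherically monotone symplectic manifold.
\begin{enumerate}
\item[(i)] Let $L$ be a real Lagrangian with $N_L\ge2$ and let $x\in L$. For generic $J$ with $R^*J=-J$, the number of Maslov index 2 discs through $x$ is congruent to $2\GW(M)$ modulo $4$. If $L$ is oriented and spin, the same holds for the signed count $n(L)$.
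\item[(ii)] If $M$ is monotone, then every real Lagrangian torus satisfies
$$
\sum_a n_a^2=2\GW(M).
$$
Every monotone Lagrangian torus satisfies $\sum_a n_a^2\ge 2\GW(M)$.
\item[(iii)] If $M$ is monotone, then the potentials of its real Lagrangian tori fall into finitely many rational equivalence classes. If $M$ contains a positive torus, they fall into finitely many equivalence classes.
\end{enumerate}
\end{maintheorem}

Part (i) contains Kim's theorem. The modulus 4 is optimal, since the Clifford torus and the antidiagonal in $S^2\times S^2$ have $n(L)=4$ and $n(L)=0$. Part (ii) bounds the disc counts of all real tori in terms of $M$ alone, and part (iii) also controls their boundary classes.

For toric manifolds we obtain a complete answer. Normalize the moment polytope so that the monotone fibre, called the \emph{central fibre}, lies over $0$.

\begin{TheoremA}\label{thm:A}
A closed monotone toric manifold with moment polytope $\Delta$ contains a real Lagrangian torus if and only if $\Delta=-\Delta$. In that case every real torus has a spin structure for which its potential is equivalent to that of the central fibre.
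\end{TheoremA}

The central fibre is real when $\Delta=-\Delta$, by \cite{BKM}. Brendel \cite{Brendel} treated the converse for the central fibre, and asked in his introduction whether it holds for arbitrary real tori. Theorem~\ref{thm:A} says that it does. It also shows that no exotic torus in a toric manifold that is detected by its potential can be real.

One might now expect that $M$ always determines the potential of a real torus. This is false, so ``finitely many'' in the main theorem cannot be replaced by ``at most one''.

\begin{TheoremA}\label{thm:B}
The monotone double cover of $(\C P^1)^3$ branched along a smooth divisor of degree $(2,2,2)$ contains two real Lagrangian tori whose potentials are not rationally equivalent, for any spin structures. In particular, no symplectomorphism maps one to the other.
\end{TheoremA}

Two problems remain open. We do not know whether the positive torus can be dropped from the last sentence of (iii). We also do not decide Brendel's further question, whether the tori in Theorem~\ref{thm:A} are Hamiltonian isotopic to the central fibre.

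Let us describe the proofs and their sources. Part (i) compares a complex count with a real count modulo 2, an idea familiar from Welschinger's work \cite{Welsch}. Reflection of discs gives $n_a=n_{-a}$. This symmetry, with its sign, is due to Fukaya--Oh--Ohta--Ono \cite{FOOO}; see also the appendix of \cite{Brendel}. It makes $W_L$ real-valued on the unitary torus. Tonkonog's theorem \cite{Tonk} on the constant terms of the powers of $W_L$ then prescribes all moments of $W_L$, and the second moment gives (ii). For (iii) we show that these constant terms determine the dimension of the Newton polytope. To pass from rational to integral statements we use a theorem of Smith \cite{Smith}, who suggested combining his result with Tonkonog's.

\subsection*{Organization of the paper}
Section~\ref{sec:count} recalls the disc potential and the results of Tonkonog and Smith. Section~\ref{sec:sym} derives the consequences of the real structure. Section~\ref{sec:proofs} proves the three theorems. The appendix in Section~\ref{sec:app} contains the statement about Laurent polynomials needed for (iii).

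\section{Integral count of Maslov index 2 discs}\label{sec:count}

In this section $M$ is monotone and $L$ is a monotone Lagrangian torus with a spin structure. We write $H_1(L)$ for integral homology. For generic compatible $J$, the Maslov index 2 discs with boundary class $a$ and one boundary marked point form an oriented $n$-manifold $\M_1(a)$. It is a circle bundle over the $(n-1)$-manifold $\M_0(a)$ of unmarked discs.

If $a\ne0$, then $\M_1(a)$ is closed. If $a=0$, discs may degenerate to a point of $L$ with a sphere of Chern number 1 attached, and these points form a closed set $Z$ of codimension 2. The number $n_a$ is the degree of $\ev\colon\M_1(a)\to L$ over $L\setminus Z$. It does not depend on $J$.

We regard $W_L$ as a function on $\Hom(H_1(L),\C^*)$, and call $\{a\mid n_a\neq0\}$ its \emph{support}. Changing the spin structure by $\epsilon\in\Hom(H_1(L),\{\pm1\})$ replaces $n_a$ by $\epsilon(a)n_a$. We write $\CT$ for the constant term.

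\begin{theorem}[{\cite[Theorem~1.1]{Tonk}}]\label{thm:tonk}
For $k\ge2$ we have $\CT(W_L^k)=k!\,\langle\psi^{k-2}\mathrm{pt}\rangle_k$, where the bracket is the one-point descendant invariant of spheres of Chern number $k$ in $M$. In particular, $\CT(W_L^2)=2\GW(M)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~A and the discussion following it]{Smith}}]\label{thm:smith}
The closed-open map is a surjective algebra homomorphism from $QH^*(M;\C)$ onto the product of the local Jacobian rings of $W_L$ at its isolated critical points. It sends $c_1(M)$ to $W_L$. If $\alpha\in H^2(M;\Z)$ vanishes on $L$, then the image of $\alpha$ is represented by a Laurent polynomial with integer coefficients, obtained by weighting each disc by its pairing with a lift of $\alpha$ to $H^2(M,L;\Z)$.
\end{theorem}

The first part of the next lemma is \cite[Lemma~3.3]{Tonk2}.

\begin{lemma}\label{lem:top}
We have $n_0=0$. If the support of $W_L$ spans $H_1(L;\Q)$, then every class in $H^2(M;\Z)$ vanishes on $L$.
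\end{lemma}

\begin{proof}
For $u\in\M_1(0)$, lift the boundary loop to the universal cover $\R^n$ of $L$, and move the marked point linearly to the barycentre of the loop with respect to arc length. This homotopy is proper over $L\setminus Z$, because the boundaries of degenerating discs shrink to points of $Z$. It ends at a map that factors through $\M_0(0)$. Hence $n_0=0$.

Now let $n_a\ne0$, so that $\ev_*\colon H_1(\M_1(a);\Q)\to H_1(L;\Q)$ is onto. The discs along a loop $\gamma$ in $\M_1(a)$ sweep out a solid torus in $M$ whose boundary represents $\pm a\wedge\ev_*[\gamma]\in H_2(L)$. Thus $a\wedge b$ vanishes in $H_2(M;\Q)$ for every $b$. If such classes $a$ span, then $H_2(L;\Q)\to H_2(M;\Q)$ is zero. This suffices, as $H^2(L;\Z)$ is torsion-free.
\end{proof}

It follows that the \emph{periods} $p_k:=\CT(W_L^k)$, $k\ge0$, depend only on $M$.

\section{Quadratic count for real Lagrangians}\label{sec:sym}

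\subsection{Real and complex spheres}

Let $M$ be spherically monotone, let $L$ be real with $N_L\ge2$, and fix $x\in L$. Let $\J$ be the space of compatible almost complex structures of class $C^\ell$ with $\ell$ large, and let $\J_R$ be the fixed locus of $J\mapsto-R^*J$.

Let $\U_k$ be the space of pairs $(J,[u,z])$, where $u$ is a simple $J$-holomorphic sphere with $c_1(u)=k$ and $u(z)=x$. It is a Banach manifold, and the projection $\pi\colon\U_k\to\J$ is Fredholm of index $2k-4$, see \cite[Chapter~3]{MS}. The map $R$ induces an involution of $\U_k$ for which $\pi$ is equivariant. The restriction of $\pi$ to the fixed loci has half the index of $\pi$. Indeed, up to a compact term the linearized equation is complex linear, and the involution acts antilinearly; compare \cite[Section~1]{Welsch}.

At a fixed point of $\U_k$ we have $R\circ u=u\circ\rho$ for an antiholomorphic involution $\rho$ fixing $z$. The fixed circle of $\rho$ cuts $u$ into two discs of Maslov index $k$ with boundary on $L$.

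\begin{lemma}\label{lem:nolines}
For generic $J\in\J_R$, no $J$-holomorphic sphere of Chern number~1 passes through $x$.
\end{lemma}

\begin{proof}
Such a sphere $u$, with $u(z)=x$, is simple. If its image is not $R$-invariant, then a dense open set of its injective points is mapped outside $R(u(S^2))$, by \cite[Sections~2.4 and~2.5]{MS}. Symmetrized perturbations then achieve transversality within $\J_R$, as in \cite[Section~3.3]{Kim}. The index is $-2$, so these spheres do not occur for generic $J$.

If the image is invariant, then $R\circ u=u\circ\rho$ for an antiholomorphic involution $\rho$. We have $\rho(z)\neq z$, since there is no disc of Maslov index 1. So $(u,z,\rho(z))$ is a fixed point in the analogous space of spheres with two marked points, both mapped to $x$. There the projection has index $-2n$, hence index $-n$ on the fixed loci. The Sard--Smale theorem excludes these spheres too.
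\end{proof}

Choose $J\in\J_R$ as in Lemma~\ref{lem:nolines} that is also a regular value of $\pi$ on the fixed locus of $\U_2$. A nodal or multiply covered limit of spheres in $\U_2$ would contain a sphere of Chern number 1 through $x$. By Gromov compactness, $\pi\colon\U_2\to\J$ is therefore proper over a neighbourhood of $J$, and its degree is $\GW(M)$. These conditions on $J$ are open and dense in $\J_R$, so we may take $J$ smooth.

Let $r$ be the number of fixed points in $\pi^{-1}(J)$. Each Maslov index 2 disc through $x$ doubles to one of these spheres, and the two halves of a simple sphere are different discs. So there are exactly $2r$ Maslov index 2 discs through $x$, and they are cut out transversely.

\begin{proposition}\label{prop:parity}
We have $r\equiv\GW(M)\pmod 2$.
\end{proposition}

\begin{proof}
Take a chart of $\J$ centred at $J$ in which the involution is linear. Since $\pi^{-1}(J)$ is compact, there is a finite-dimensional invariant subspace transverse to $\pi$ along $\pi^{-1}(J)$. Let $E$ be a small invariant ball in it and put $X=\pi^{-1}(E)$. Then $g=\pi|_X\colon X\to E$ is a proper equivariant map between manifolds of equal dimension, of mod 2 degree $\GW(M)$.

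At each of the $r$ fixed zeros of $g$, the differential splits as $dg^+\oplus dg^-$ along the eigenspaces of the involutions. The map $dg^+$ is invertible by the choice of $J$, so $dg^-$ is a square matrix. Add to $g$ a small cut-off term, linear in the anti-invariant coordinates, that makes $dg^-$ invertible. This keeps $g$ equivariant and does not change it on the fixed locus. The fixed zeros are now nondegenerate, so the other zeros form a compact set on which the involution is free. A further equivariant perturbation makes them nondegenerate, and they occur in pairs.
\end{proof}

\subsection{The sum of squares}

Suppose that $L$ is oriented and spin. By \cite[Theorem~1.3]{FOOO}, reflection of discs preserves the orientation of the moduli space of Maslov index $\mu$ discs with one boundary marked point exactly when $\mu/2+1$ is even. For $\mu=2$ this gives:
\begin{equation}\label{eq:sign}
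\text{the two halves of a real sphere through $x$ are counted with the same sign.}
\end{equation}
For a torus $L$, let $\T_L=\Hom(H_1(L),S^1)$ with its Haar probability measure.

\begin{proposition}\label{prop:sym}
If $L$ is a real torus in a monotone manifold, then $n_a=n_{-a}$ for all $a$. Consequently $W_L$ is real-valued on $\T_L$, and
\begin{equation}\label{eq:moments}
\sum_a n_a^2=p_2,\qquad p_k=\int_{\T_L}W_L^k,\qquad \max_{\T_L}|W_L|=\lim_{k\to\infty}p_{2k}^{1/2k}.
\end{equation}
\end{proposition}

\begin{proof}
The two halves of a real sphere have opposite boundary classes, so \eqref{eq:sign} gives $n_a=n_{-a}$. Hence $p_2=\sum_a n_an_{-a}=\sum_a n_a^2$. Integration over $\T_L$ extracts the constant term, and the $L^{2k}$-norms of $W_L$ converge to its maximum norm.
\end{proof}

\subsection{Comparison with a positive torus}

\begin{lemma}\label{lem:pos}
Suppose that $M$ contains a positive torus with potential $V$, and let $T$ be the minimum of $V$ on $\R_{>0}^n$. Then every real torus $L$ satisfies $\max_{\T_L}|W_L|=T$. Every point of $\T_L$ where $|W_L|=T$ is a nondegenerate critical point of $W_L$.
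\end{lemma}

\begin{proof}
Write $V=\sum\nu_az^a$. The minimum is attained at some $\xi$, because the origin is interior to the Newton polytope. The numbers $\nu_a\xi^a/T$ are the step probabilities of a random walk on $\Z^n$ with mean zero and nondegenerate covariance. Its return probability after $k$ steps is $p_k/T^k$. By the local limit theorem \cite[Section~13]{Woess}, there is $C>0$ such that
$$
p_k\le C\,T^kk^{-n/2}
$$
for all $k\ge1$, while $p_k\ge C^{-1}T^kk^{-n/2}$ for all large multiples $k$ of some integer. The first claim now follows from \eqref{eq:moments}.

Suppose that the Hessian degenerates at a point where $|W_L|=T$. In suitable linear coordinates $(\theta_1,\theta')$ near that point we have $|W_L|\ge T-C'(|\theta_1|^3+|\theta'|^2)$. Integrating $W_L^{2k}$ over the box $|\theta_1|\le k^{-1/3}$, $|\theta'|\le k^{-1/2}$ gives $p_{2k}\ge c\,T^{2k}k^{-n/2+1/6}$ for some $c>0$ and all large $k$. This contradicts the upper bound.
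\end{proof}

\section{Proofs of the main theorem and Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

\begin{proof}[Proof of Main Theorem]
(i) There are $2r$ discs through $x$, and $2r\equiv2\GW(M)\pmod4$ by Proposition~\ref{prop:parity}. By \eqref{eq:sign}, the signed count is a sum of $r$ terms $\pm2$.

(ii) The equality follows from Theorem~\ref{thm:tonk} and Proposition~\ref{prop:sym}. For any monotone torus, $2\GW(M)=\sum n_an_{-a}\le\sum n_a^2$ by the Cauchy--Schwarz inequality.

(iii) Suppose that real tori $L_1,L_2,\dots$ have pairwise rationally inequivalent potentials. By (ii) and Lemma~\ref{lem:top}, after passing to a subsequence we can write
$$
W_{L_j}=\sum_{i=1}^s\nu_i\,(z^{a_{ij}}+z^{-a_{ij}}).
$$
Here $s\ge1$ and the nonzero integers $\nu_i$ do not depend on $j$, and for each $j$ the $2s$ classes $\pm a_{ij}$ are distinct. Let $\Gamma_j\subset\Z^s$ be the lattice of linear relations among $a_{1j},\dots,a_{sj}$. It is saturated, meaning that $\Z^s/\Gamma_j$ is torsion-free. It determines $W_{L_j}$ up to rational equivalence, so the $\Gamma_j$ are pairwise distinct.

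By a diagonal argument, we may assume that each $\ell\in\Z^s$ lies either in all but finitely many $\Gamma_j$ or in only finitely many. The vectors of the first kind form a saturated subgroup $\Gamma$. As $\Gamma$ is finitely generated, we have $\Gamma\subsetneq\Gamma_j$ for large $j$. Hence
\begin{equation}\label{eq:rank}
\operatorname{rank}\Z^s/\Gamma>\operatorname{rank}\Z^s/\Gamma_j\ge1\qquad\text{for large $j$.}
\end{equation}

Let $F=\sum\nu_i(y_i+y_i^{-1})$, and let $V$ be its image in the group ring of $\Z^s/\Gamma$. The image of $F$ in the group ring of $\Z^s/\Gamma_j$ is $W_{L_j}$. For fixed $k$ the polynomial $F^k$ has finitely many exponents, so $\CT(V^k)=\CT(W_{L_j}^k)=p_k$ for large $j$. Thus $V$ has the same periods as every $W_{L_j}$. Their supports are symmetric and generate $\Z^s/\Gamma$ and $\Z^s/\Gamma_j$ respectively, so each Newton polytope contains the origin in its interior. By Proposition~\ref{prop:dim} the two ranks in \eqref{eq:rank} are equal, a contradiction. The same argument shows that only finitely many pairs $\big((\nu_i),\Gamma_j\big)$ occur.

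Now suppose that $M$ contains a positive torus. Let $L$ be a real torus and let $\Lambda\subset H_1(L)$ be generated by the support of $W_L$. The group $\Hom(H_1(L)/\Lambda,\C^*)$ preserves $W_L$ and acts freely on its isolated critical points. There is at least one such point by Lemma~\ref{lem:pos}, and there are at most $\dim H^*(M;\C)$ by Theorem~\ref{thm:smith}. So $\Lambda$ has index at most $\dim H^*(M;\C)$ in $H_1(L)$. A lattice has only finitely many overlattices of bounded index, which completes the proof.
\end{proof}

The last step applies in any monotone $M$ to those real tori whose potential has an isolated critical point.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \cite{BKM}, it remains to consider a given real torus $L$. Let $m$ be the number of facets of $\Delta$. The central fibre has potential $W_\Delta=\sum_v z^v$, where $v$ runs through the primitive facet normals \cite{ChoOh}. It is a positive torus.

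\medskip\noindent
{\bf Step 1.} \emph{The polytope is centrally symmetric.}
Let $2s$ be the number of normals $v$ such that $-v$ is also a normal. Then $p_2=\CT(W_\Delta^2)=2s$. Let $\xi$ minimize $W_\Delta$ on $\R^n_{>0}$. By Lemma~\ref{lem:pos} and \eqref{eq:moments},
\begin{equation}\label{eq:chain}
2s+\sum_{v\text{ unpaired}}\xi^v\ \le\ W_\Delta(\xi)\ =\ \max_{\T_L}|W_L|\ \le\ \sum_a|n_a|\ \le\ \sum_a n_a^2\ =\ 2s.
\end{equation}
So no normal is unpaired, which means that $\Delta=-\Delta$ and $m=2s$.

\medskip
Write the normals as $\pm v_1,\dots,\pm v_s$, and let $\Gamma_0\subset\Z^s$ be the lattice of relations among $v_1,\dots,v_s$. We use the classification of Voskresenskij--Klyachko \cite{VK}, recalled in \cite{Brendel}. It says that, for suitable signs of the $v_i$, the lattice $\Gamma_0$ is generated by the indicator vectors of disjoint subsets of $\{1,\dots,s\}$ of odd sizes $w_j\ge3$. We call these subsets \emph{blocks}. We also use the isomorphism $QH^*(M;\C)\cong\Jac W_\Delta$, which sends the toric divisors to the monomials $z^{\pm v_i}$ and $c_1(M)$ to $W_\Delta$, see \cite{OT}.

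\medskip\noindent
{\bf Step 2.} \emph{For some spin structure, $W_L=\sum_{i=1}^s(z^{a_i}+z^{-a_i})$, where the $a_i$ generate $H_1(L)$.}
Equality holds throughout \eqref{eq:chain}. Hence the support is a set $A=\{\pm a_1,\dots,\pm a_s\}$ of $m$ elements, and $n_a=\pm1$ on $A$. Moreover, there are $z_0\in\T_L$ and $\epsilon=\pm1$ with $n_az_0^a=\epsilon$ for all $a\in A$. Let $\Lambda$ be the subgroup generated by $A$.

If $\epsilon=-1$, then for odd $k$ the number $-p_k$ counts the $k$-tuples in $A$ with sum zero. Since $p_k=\CT(W_\Delta^k)\ge0$, there are no such tuples. So some character of $\Lambda$ equals $-1$ on $A$. Extending it to $H_1(L)$ and multiplying $z_0$ by it, we may assume that $\epsilon=1$.

The points of $\T_L$ where $W_L=m$ now form a coset of $\Hom(H_1(L)/\Lambda,S^1)$. They are nondegenerate critical points by Lemma~\ref{lem:pos}. By Theorem~\ref{thm:smith}, the index of $\Lambda$ is at most the multiplicity of $m$ as an eigenvalue of multiplication by $W_\Delta$ on $\Jac W_\Delta$.

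We claim that this multiplicity is 1. At a critical point of $W_\Delta$, put $y_i=z^{v_i}$. Then $y_i-y_i^{-1}$ vanishes outside the blocks and is constant on each block. On a block we therefore have $y_i\in\{y,-y^{-1}\}$ for some $y$, and $\prod y_i=1$. As the block has odd size, an odd power of $y$ equals $\pm1$. So $|y_i|=1$ for all $i$, and the value $m$ is taken only at $z=1$. That point is nondegenerate, which proves the claim.

Hence $\Lambda=H_1(L)$. Since $z_0^a=n_a=\pm1$ on $A$, the character $z_0$ takes values in $\{\pm1\}$, and we change the spin structure by it.

\medskip\noindent
{\bf Step 3.} \emph{After renumbering the $a_i$, their relation lattice $\Gamma$ has the same reduction modulo 2 as $\Gamma_0$.}
The integrals of $e^{tW_L}$ and $e^{tW_\Delta}$ over the unitary tori both equal $\sum p_kt^k/k!$. Both potentials attain their maximum only at $z=1$. Laplace's method as $t\to+\infty$ gives
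$$
\det\sum_i a_i\otimes a_i=\det\sum_i v_i\otimes v_i=\prod_j w_j,
$$
which is odd. Every $\chi\in\Hom(H_1(L),\{\pm1\})$ is a critical point of $W_L$, with Hessian $2\sum\chi(a_i)\,a_i\otimes a_i$. This last sum also has odd determinant, so $\chi$ is nondegenerate.

Let $G=H_1(L;\Z_2)$. Composing the closed-open map with evaluation at the points $\chi$ gives an algebra homomorphism $\Phi\colon\Jac W_\Delta\to\C[G]$. By Theorem~\ref{thm:smith} and Lemma~\ref{lem:top},
$$
\Phi(W_\Delta)=2\sum_i[a_i]\qquad\text{and}\qquad\Phi(z^{\pm v_i})\in\Z[G].
$$
Thus $\Phi(z^{v_i})$ is a unit of $\Z[G]$, and takes the value $\pm1$ at every $\chi$. By Parseval's identity on $G$, the squares of its coefficients add up to 1, so it lies in $\pm G$. (This is Higman's classical argument on units of group rings.)

It follows that $\Phi(z^v)=\pm[\phi(v)]$ for a homomorphism $\phi\colon\Z^n\to G$, and that $\sum_i\pm[\phi(v_i)]=\sum_i[a_i]$. Evaluation at the trivial character shows that all signs are positive. After renumbering, $\phi(v_i)\equiv a_i$ modulo 2. Since the $a_i$ generate, $\phi$ induces an isomorphism $\Z_2^n\to G$. The reductions of $\Gamma_0$ and $\Gamma$ are the kernels of the surjections $\Z_2^s\to\Z_2^n$ and $\Z_2^s\to G$, so they agree.

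\medskip\noindent
{\bf Step 4.} \emph{After changing the signs of some $a_i$, we have $\Gamma=\Gamma_0$.}
Let $b_k(\ell)$ be the coefficient of $y^\ell$ in $\big(\sum_i(y_i+y_i^{-1})\big)^k$. It is non-negative and vanishes if $|\ell|_1:=\sum|\ell_i|>k$. We have
\begin{equation}\label{eq:walks}
\sum_{\ell\in\Gamma}b_k(\ell)=p_k=\sum_{\ell\in\Gamma_0}b_k(\ell).
\end{equation}
Call a block \emph{good} if $\Gamma$ contains a vector that is $\pm1$ on the block and zero elsewhere. Changing signs, we may assume that the indicator vectors of the good blocks lie in $\Gamma$. Let $\Gamma'\subset\Gamma\cap\Gamma_0$ be their span.

Suppose that some block is bad, and let $w$ be the least size of a bad block. Its indicator vector lies in $\Gamma_0\setminus\Gamma'$ and contributes to \eqref{eq:walks} for $k=w$. So a vector $\ell\in\Gamma\setminus\Gamma'$ of least norm satisfies $|\ell|_1\le w$. By Step 3, its odd entries fill a union of blocks. If one of these were bad, then $|\ell|_1\le w$ would force $\ell$ to be $\pm1$ on it and zero elsewhere, which is absurd.

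Hence the indicator vector $\ell'$ of this union lies in $\Gamma'$. Since $\Gamma$ is saturated, both vectors $(\ell\pm\ell')/2$ lie in $\Gamma\setminus\Gamma'$. Their norms add up to $|\ell|_1$, contradicting minimality.

So all blocks are good and $\Gamma_0\subset\Gamma$. Both lattices are saturated of rank $s-n$, hence equal. Therefore $v_i\mapsto a_i$ defines an isomorphism $\Z^n\to H_1(L)$ carrying $W_\Delta$ to $W_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $f(x_1,x_2,x_3)$ be a Laurent polynomial with all exponents in $\{-1,0,1\}$. View $x_1x_2x_3f$ as a section of $\mathcal O(2,2,2)$ on $(\C P^1)^3$, and assume that its zero set is smooth. Let $q\colon M_f\to(\C P^1)^3$ be the double cover $y^2=x_1x_2x_3f$. Its anticanonical bundle is $q^*\mathcal O(1,1,1)$, which is ample. The admissible $f$ form a connected set. By Moser's theorem, all $M_f$ with K\"ahler forms in the class $c_1$ are therefore symplectomorphic. This is the family $3$--$1$ of Mori--Mukai, whose periods are computed in \cite{CCGK}:
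\begin{equation}\label{eq:31}
p_2=54,\qquad p_3=672.
\end{equation}

If $f$ is real-valued on the torus $|x_j|=1$, then
$$
R(x,y)=\big(1/\bar x_1,\,1/\bar x_2,\,1/\bar x_3,\ \bar y/(\bar x_1\bar x_2\bar x_3)\big)
$$
extends to an antiholomorphic involution of $M_f$. It is antisymplectic after averaging the K\"ahler form. Its fixed points are given by
$$
x_j=e^{i\theta_j},\qquad y=\tau e^{i\varphi/2},\qquad \tau\in\R,\qquad \tau^2=f,\qquad\text{where }\varphi=\theta_1+\theta_2+\theta_3.
$$
So $q$ induces a map $q_*$ from the first homology of the fixed point set to $\Z^3$. We make two choices of $f$.

Let $f_0$ be a general real linear combination, close to the constant 1, of the four elementary symmetric polynomials in the $x_j+x_j^{-1}$. This linear system is pulled back from the hyperplanes of $\operatorname{Sym}^3\C P^1=\C P^3$, so $f_0$ is admissible by Bertini's theorem. The fixed point set $L_0$ is a connected double cover of the 3-torus. The map $q_*$ identifies $H_1(L_0)$ with the vectors in $\Z^3$ of even coordinate sum.

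Let $f_1$ be admissible, real-valued and close to $\cos\varphi$. The fixed point set $L_1$ is a small perturbation of the transversely cut out set $\{\tau^2=\cos\varphi\}\cong T^2\times S^1$, so it is a torus. The map $q_*$ sends $H_1(L_1)$ onto the vectors of coordinate sum zero.

\medskip\noindent
{\bf Claim.} \emph{For either torus, $n_a\neq0$ implies $|q_*a|_1\le2$.}

\smallskip\noindent
We have $a\ne0$ by Lemma~\ref{lem:top}. Gromov compactness then gives a Maslov index 2 disc with boundary class $a$ for the integrable complex structure. Its double has Chern number 2. It therefore projects to three rational functions whose degrees $d_j$ add up to 2. These functions preserve the unit circle, and their winding numbers on it, which are the coordinates of $q_*a$, are at most $d_j$ in absolute value. This proves the claim.

\medskip
For $L_1$, the claim shows that the rank 2 map $q_*$ takes at most six nonzero values on the support, namely the $e_i-e_j$.

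For $L_0$, the support lies among the six vectors $\pm2e_i$ and the twelve vectors $\pm e_i\pm e_j$ with $i\ne j$. The permutations and inversions of the $x_j$ preserve $f_0$. They lift to a finite group of automorphisms commuting with $R$, and we may take the K\"ahler form invariant under it. Hence $|n_a|$ takes one value $\alpha$ on the first set and one value $\beta$ on the second. By \eqref{eq:moments} and \eqref{eq:31} we have $6\alpha^2+12\beta^2=54$, so $(\alpha,\beta)$ is $(1,2)$ or $(3,0)$. The second case would give $p_3=0$. So the support consists of all eighteen vectors.

Under any linear map of rank 2, two of the $e_i$ have independent images $b,b'$. The support of $W_{L_0}$ then has the eight distinct nonzero images $\pm2b$, $\pm2b'$, $\pm b\pm b'$. Thus no linear isomorphism matches the supports of $W_{L_0}$ and $W_{L_1}$. The supports do not depend on the spin structures, and the theorem follows.
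\end{proof}

\section{Appendix}\label{sec:app}

Duistermaat and van der Kallen \cite{DvK} proved that a Laurent polynomial whose Newton polytope contains the origin has a positive power with nonzero constant term. We need the following refinement. The underlying principle, maximally unipotent monodromy of the period, is familiar from mirror symmetry. We give a proof because we can make no nondegeneracy assumption on the polynomial.

\begin{proposition}\label{prop:dim}
Let $V\in\C[z_1^{\pm1},\dots,z_d^{\pm1}]$, $d\ge1$, and suppose that the origin is an interior point of its Newton polytope. Then the series $P(t)=\sum_k\CT(V^k)t^k$ determines $d$.
\end{proposition}

We use three standard facts. Let $f\colon X\to\C P^1$ be a nonconstant morphism from a smooth projective variety of dimension $d$, such that $f^{-1}(0)$ has simple normal crossing support. Let $U\subset\C^*$ be a cofinite set of regular values, and write $X_t=f^{-1}(t)$.
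\begin{enumerate}
\item[(a)] The representation of $\pi_1(U)$ on $H^{d-1}(X_t;\C)$ is semisimple \cite[Section~4.2]{Deligne}.
\item[(b)] A power of the monodromy around $0$ is unipotent, and its logarithm $N$ satisfies $N^d=0$. The weight filtration of the limit mixed Hodge structure on $H^{d-1}(X_t)$ is the monodromy filtration of $N$ centred at $d-1$. In particular, $W_{2d-3}=\ker N^{d-1}$. See \cite[Chapter~11]{PS}.
\item[(c)] Restriction from the limit to the Milnor fibre at a point of $f^{-1}(0)$ is a morphism of mixed Hodge structures. If $f$ is a monomial in local coordinates at that point, the $k$-th cohomology of the Milnor fibre is pure of weight $2k$. See \cite{Steenbrink} and \cite[Chapters~11 and~12]{PS}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
We show that $P$ continues analytically along all paths in a cofinite set $U\subset\C^*$. We then show that on the span $S$ of its continuations to a base point near $0$, the largest Jordan block of the monodromy around $0$ has size exactly $d$. This size is unchanged when $U$ shrinks, so it depends only on $P$.

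\medskip\noindent
{\bf Step 1.} \emph{A compactification.}
Let $Y$ be a smooth projective toric variety whose fan refines the normal fan of the Newton polytope. In toric coordinates $x$ at a fixed point $o$ we have $V=x^{-m}h(x)$, where $h$ is a polynomial with $h(0)\neq0$. All $m_i$ are positive, because the origin is interior. So $f=1/V$ is regular near $o$, and is a monomial in suitable analytic coordinates there. Choose a resolution $X\to Y$, an isomorphism over the torus and near $o$, on which $f$ becomes a morphism as above.

The form $\Omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}$ has at most simple poles on $X$. A divisor along which it has a pole has log discrepancy zero for $Y$ with its toric boundary. It is therefore the toric valuation of some $\nu\in\Z^d\setminus\{0\}$. The order of $V$ along it is $\min_a\langle a,\nu\rangle<0$, where $a$ runs through the support. Hence all poles of $\Omega$ lie in $f^{-1}(0)$. For $t\in U$, the residue $\eta_t$ of $\Omega/(1-tV)$ is thus a holomorphic $(d-1)$-form on the compact manifold $X_t$, depending holomorphically on $t$.

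\medskip\noindent
{\bf Step 2.} \emph{The series $P$ is a period.}
Fix a small $\varepsilon>0$. For all sufficiently small $t\neq0$,
$$
(2\pi i)^dP(t)=\pm\int_{|x_1|=\dots=|x_d|=\varepsilon}\frac{x^m}{x^m-t\,h(x)}\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}.
$$
As a function of $x_1$, the integrand is regular at $0$ and has $m_1$ simple poles in $|x_1|<\varepsilon$. By the residue theorem, $P(t)$ is a nonzero constant multiple of the integral of $\eta_t$ over the cycle
$$
\gamma=X_t\cap\{|x_1|<\varepsilon,\ |x_2|=\dots=|x_d|=\varepsilon\}.
$$
This cycle lies in the Milnor fibre at $o$.

Let $H\subset H_{d-1}(X_t;\C)$ be the $\pi_1(U)$-subrepresentation generated by $\gamma$. Integration of $\eta_t$ is an equivariant surjection $H\to S$ that sends $\gamma$ to a nonzero multiple of $P$. By (b), $N^d=0$ on $S$.

\medskip\noindent
{\bf Step 3.} \emph{We have $N^{d-1}\neq0$ on $S$.}
By (c), restriction to the Milnor fibre at $o$ kills $W_{2d-3}H^{d-1}(X_t)$. By (b), $\gamma$ therefore annihilates $\ker N^{d-1}$ in cohomology. Dually, $\gamma=N^{d-1}\delta$ for some $\delta\in H_{d-1}(X_t;\C)$. By (a), $H$ has an invariant complement, so we may take $\delta\in H$. The image of $\delta$ in $S$ is sent by $N^{d-1}$ to a nonzero multiple of $P$. Since $P(0)=1$, this completes the proof.
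\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Brendel} J.~Brendel, \emph{Real Lagrangian tori and versal deformations}, arXiv:2002.03696.
\bibitem{BKM} J.~Brendel, J.~Kim, J.~Moon, \emph{On the topology of real Lagrangians in toric symplectic manifolds}, arXiv:1912.10470.
\bibitem{BKM2} J.~Brendel, J.~Kim, J.~Moon, \emph{Homological actions of anti-symplectic involutions on toric del Pezzo surfaces}, arXiv:2612.07205.
\bibitem{ChoOh} C.-H.~Cho, Y.-G.~Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. 10 (2006).
\bibitem{CCGK} T.~Coates, A.~Corti, S.~Galkin, A.~Kasprzyk, \emph{Quantum periods for 3-dimensional Fano manifolds}, Geom. Topol. 20 (2016).
\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem{DTVW} L.~Diogo, D.~Tonkonog, R.~Vianna, W.~Wu, \emph{An open-string quantum Lefschetz formula: monotone case}, arXiv:2612.15246.
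\bibitem{DvK} J.~J.~Duistermaat, W.~van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. 9 (1998).
\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta, K.~Ono, \emph{Anti-symplectic involution and Floer cohomology}, Geom. Topol. 21 (2017), arXiv:0912.2646.
\bibitem{Kim} J.~Kim, \emph{The Chekanov torus in $S^2\times S^2$ is not real}, arXiv:1909.09972.
\bibitem{Kim2} J.~Kim, \emph{Unknottedness of real Lagrangian tori in $S^2\times S^2$}, Math. Ann. 378 (2020).
\bibitem{MS} D.~McDuff, D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.
\bibitem{OT} Y.~Ostrover, I.~Tyomkin, \emph{On the quantum homology algebra of toric Fano manifolds}, arXiv:0804.0270.
\bibitem{PT} J.~Pascaleff, D.~Tonkonog, \emph{The wall-crossing formula and Lagrangian mutations}, Adv. Math. 361 (2020).
\bibitem{PS} C.~Peters, J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.
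\bibitem{Smith} J.~Smith, \emph{Quantum cohomology and Fukaya summands from monotone Lagrangian tori}, arXiv:2409.07922.
\bibitem{Steenbrink} J.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in: Real and complex singularities (Oslo, 1976), 1977.
\bibitem{Tonk} D.~Tonkonog, \emph{String topology with gravitational descendants, and periods of Landau--Ginzburg potentials}, arXiv:1801.06921.
\bibitem{Tonk2} D.~Tonkonog, \emph{From symplectic cohomology to Lagrangian enumerative geometry}, arXiv:1711.03292.
\bibitem{Vianna} R.~Vianna, \emph{Infinitely many exotic monotone Lagrangian tori in $\C P^2$}, J. Topol. 9 (2016).
\bibitem{VK} V.~E.~Voskresenskij, A.~A.~Klyachko, \emph{Toric Fano varieties and systems of roots}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984).
\bibitem{Welsch} J.-Y.~Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005).
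\bibitem{Woess} W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.
\end{thebibliography}

\end{document}
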